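\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathbb L}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Ps}{P^*_{t_0}}

\begin{document}

\title[Poisson-Laguerre semigroups via Hopf's lemma]
{A short proof of a.e.\ convergence and 2-weight inequalities for
Poisson-Laguerre semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garrig\'os, Hartzstein, Signes and Viviani determined the largest space
$L^1(\Phi)$ of initial data whose Poisson-Laguerre integrals converge
a.e., and the weights for which the local maximal operator satisfies a
2-weight inequality. We give a short proof of both theorems, for all
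values of the parameters. The main step is a weak type $(1,1)$ inequality
for the measure $\Phi(x)\,dx$ itself, which follows from the semigroup law
and Hopf's maximal lemma. The Poisson kernel has to be estimated only for
$(t,x)$ in a compact set.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $\al>-1$, $m\ge0$ and $\nu>0$. This paper concerns the Laguerre
operator
\[
\SL=-y\,\partial_{yy}-(\al+1-y)\,\partial_y+m
\qquad\text{in }\Rp=(0,\infty),
\]
and the equation
\begin{equation}\label{pde}
u_{tt}+\tfrac{1-2\nu}{t}\,u_t=\SL u,\qquad (t,x)\in(0,\infty)\times\Rp .
\end{equation}
Following Stinga and Torrea \cite{StTo}, one looks for the solution with
initial datum $f$ in the form
\begin{equation}\label{poisf}
P_tf(x)=\int_0^\infty k_t(s)\,\big[e^{-s\SL}f\big](x)\,ds,
\qquad
k_t(s)=\frac{t^{2\nu}}{4^\nu\,\Gamma(\nu)}\,
\frac{e^{-t^2/(4s)}}{s^{1+\nu}} .
\end{equation}
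For $\nu=1/2$ this is the Poisson semigroup $e^{-t\sqrt{\SL}}$. Two
questions were settled by Garrig\'os, Hartzstein, Signes and Viviani
in \cite{GHSV}:

\smallskip
\noindent (i) for which $f$ does $P_tf$ exist and converge a.e.\ to $f$?

\smallskip
\noindent (ii) for which weights $w$ is the local maximal operator
\[
\Ps f(x)=\sup_{0<t\le t_0}|P_tf(x)|
\]
bounded from $L^p(w)$ into some weighted space $L^p(v)$?

\smallskip
Both answers involve the function $\Phi(y)=y^\al e^{-y}\,\Psi(y)$, where
\[
\Psi(y)=\frac1{(1+y)^m\,[\ln(e+y)]^{1+\nu}}\quad\text{if }m>0,
\qquad
\Psi(y)=\frac1{[\ln(e+y)]^{\nu}}\quad\text{if }m=0 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{GHSV}}]\label{th1}
If $f\in L^1(\Phi)$, then \eqref{poisf} converges absolutely for all
$t,x>0$, and $u(t,x)=P_tf(x)$ has the following properties:
\begin{itemize}
\item[(i)] $u$ is a $C^\infty$ solution of \eqref{pde} in
$(0,\infty)\times\Rp$;
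\item[(ii)] $u(t,x)\to f(x)$ as $t\to0^+$, for a.e.\ $x\in\Rp$.
\end{itemize}
Conversely, if $f\ge0$ and \eqref{poisf} is finite at one point $(t,x)$,
then $f\in L^1(\Phi)$.
\end{theorem}

For $m=0$ and $\nu=1/2$, convergence in the smaller space
$L^1(y^\al e^{-y})$ goes back to Muckenhoupt \cite{muck}.

A weight is a measurable function which is positive and finite a.e. For
$1<p<\infty$, let $D_p(\Phi)$ be the class of weights $w$ with
$w^{-1/p}\Phi\in L^{p'}(\Rp)$, that is,
\begin{equation}\label{Dp}
\int_0^\infty (w/\Phi)^{-\frac1{p-1}}\,\Phi\,dx<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{GHSV}}]\label{th2}
Let $1<p<\infty$ and $t_0>0$. A weight $w$ belongs to $D_p(\Phi)$ if and
only if $\Ps:L^p(w)\to L^p(v)$ is bounded for some weight $v$. In that
case, for each $\varepsilon>0$, one can take
$v\in D_{p+\varepsilon}(\Phi)$.
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. It produces
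one explicit weight, \eqref{v} below, which serves for all
$\varepsilon>0$ at once.

The proof in \cite{GHSV} dominates $\Ps$ by a local Hardy-Littlewood
operator plus an integral term, with explicit coefficients depending on
$x$. This requires kernel bounds which are uniform as $t\to0$, $x\to0$ and
$x\to\infty$, and they are obtained by a long case analysis. The same
scheme is used for the Hermite operator in \cite{GHSTV,gar}, after the
Euclidean case in \cite{HTV}. In the general framework of Bhimani, Biswas
and Dalai \cite{BBD}, a domination of this type is one of the hypotheses.
We avoid it altogether, and prove instead the following inequality.

\begin{theorem}\label{th3}
Let $t_0>0$. For all $f\in L^1(\Phi)$ and $\la>0$,
\[
\int_{\{\Ps f>\la\}}\Phi\,dx\;\lesssim\;\frac1\la\int_0^\infty|f|\,\Phi\,dx .
\]
\end{theorem}

The idea is that $\Phi(y)\,dy$ is comparable to the measure
$P_1(1,y)\,dy$, where $P_t(x,y)$ is the kernel of $P_t$. By the semigroup
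law, $e^{-cs}e^{-s\SL}$ is a contraction in $L^1$ of this measure for a
suitable $c$, so Hopf's maximal ergodic lemma applies. Since the same
finite measure appears on both sides of Theorem \ref{th3}, the property
$v\in D_{p+\varepsilon}(\Phi)$ needs no separate analysis at $0$ or
$\infty$.

Several ingredients are classical. The control of subordinated maximal
operators by ergodic averages is in Stein \cite[Chapter II]{stein}, where
the underlying measure is invariant. Our proof of Hopf's lemma is Garsia's
\cite{garsia}. The second weight comes from the level set argument of
Carleson and Jones \cite{CJ}, which in \cite{gar,GHSV} is applied to the
Hardy-Littlewood operator, and here directly to $\Ps$. Eigenfunctions are
used as a dense class as in \cite{GHSTV,gar}. Our contribution is the
choice of measure that makes Hopf's lemma available on all of $L^1(\Phi)$,
and the short kernel estimate that identifies this measure. The auxiliary
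results of \cite{GHSV} (uniform kernel bounds, convergence at each
Lebesgue point, heat integrals) are neither used nor reproved.

As in \cite{GHSV}, Theorems \ref{th1} and \ref{th2} also hold for the
operators in Table \ref{table1}, with $\widetilde\Phi$ in place of $\Phi$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}\hline
operator $\widetilde L$ & function $\widetilde\Phi$ & $j$ & $\beta$\\ \hline
$-\partial_{yy}+y^2+(\al^2-\frac14)y^{-2}+2\kappa$
 & $y^{\al+\frac12}e^{-y^2/2}\,\Psi(y^2)$ & $2$ & $\frac\al2+\frac14$\\ \hline
$-y\partial_{yy}-\partial_y+\frac14(y+\al^2y^{-1})+\frac\kappa2$
 & $y^{\frac\al2}e^{-y/2}\,\Psi(y)$ & $1$ & $\frac\al2$\\ \hline
$-y\partial_{yy}-(\al+1)\partial_y+\frac y4+\frac\kappa2$
 & $y^{\al}e^{-y/2}\,\Psi(y)$ & $1$ & $0$\\ \hline
$-\partial_{yy}-\frac{2\al+1}{y}\partial_y+y^2+2\kappa$
 & $y^{2\al+1}e^{-y^2/2}\,\Psi(y^2)$ & $2$ & $0$\\ \hline
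\end{tabular}
\medskip
\caption{Other Laguerre operators. Here $\kappa=2m-\al-1$; the numbers
$j,\beta$ are used in \S\ref{transf}.}\label{table1}
\end{table}

In \S\ref{secPois} we estimate the Poisson kernel, and in \S\ref{secmax}
we prove Theorem \ref{th3}. Theorems \ref{th1} and \ref{th2} are deduced
in \S\ref{proofs}, and \S\ref{transf} deals with Table \ref{table1}.
Besides basic real analysis, we quote only the Hille-Hardy formula, the
orthogonality and completeness of the Laguerre polynomials, and interior
elliptic regularity.

Constants implicit in $\lesssim$ and $\approx$ may depend on the fixed
parameters, such as $\al,m,\nu,p,t_0$, but never on $f$ or $y$. We write
$T_s=e^{-s\SL}$ and $k=k_1$. Note that $k_t(s)=t^{-2}k(s/t^2)$ and
$\int_0^\infty k=1$.

\section{The size of the Poisson kernel}\label{secPois}

The Laguerre polynomials $L_n^\al$ form a complete orthogonal system in
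$L^2(y^\al e^{-y})$, and $\SL L_n^\al=(n+m)L_n^\al$. By the Hille-Hardy
formula \cite[Theorem 5.1]{szego}, the kernel of $T_s$ with respect to
$dy$ is
\begin{equation}\label{heat}
H_s(x,y)=y^\al e^{-y}\,\frac{e^{-ms}}{(1-r)^{\al+1}}\,
\exp\Big(-\frac{r(x+y)}{1-r}\Big)\,F(z),
\end{equation}
where
\[
r=e^{-s},\qquad z=\frac{\sqrt{rxy}}{1-r},\qquad
F(z)=\sum_{n=0}^\infty\frac{z^{2n}}{n!\,\Gamma(n+\al+1)} .
\]
This kernel is positive. At every point of $\Rp$ one has
$T_sT_\tau f=T_{s+\tau}f$ for $f\ge0$, and
$T_sL_n^\al=e^{-(n+m)s}L_n^\al$; in particular $T_s1\le1$. The kernel of
$P_t$ is
\[
P_t(x,y)=\int_0^\infty k_t(s)\,H_s(x,y)\,ds .
\]
The only estimate we need is a locally uniform version of
\cite[Proposition 5.1]{GHSV}.

\begin{proposition}\label{size}
Let $K\subset(0,\infty)\times\Rp$ be compact. Then, with constants
depending on $K$,
\[
P_t(x,y)\approx\Phi(y),\qquad (t,x)\in K,\quad y>0 .
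\]
\end{proposition}

\begin{proof}
Since $\Gamma(n+\al+1)\ge\Gamma(\al+2)\,(n-1)!$ for $n\ge1$, we have
\[
1\lesssim F(z)\lesssim
1+z\sum_{n\ge1}\frac{z^n}{n!}\,\frac{z^{n-1}}{(n-1)!}\le(1+z)\,e^{2z}.
\]
Put $b=\sqrt{rxy}$. Then $1+z\le e^b/(1-r)$, and
\[
2z-\frac{r(x+y)}{1-r}=x-\frac{(\sqrt x-\sqrt{ry}\,)^2}{1-r}
\le x-(\sqrt x-\sqrt{ry}\,)^2=2b-ry .
\]
Moreover $3b\le(9x+ry)/2$ and, for $(t,x)\in K$,
$k_t(s)(1-r)^{-\al-2}\lesssim(1+s)^{-1-\nu}$. Thus \eqref{heat} gives
\begin{equation}\label{upper}
k_t(s)H_s(x,y)\lesssim
y^\al e^{-y}\,\frac{e^{-ms}}{(1+s)^{1+\nu}}\,e^{-ry/2},\qquad s>0 .
\end{equation}

We split the integral in $s$ at $\ell=\ln(e+y)$, noting that $\ell\ge1$.
If $s\ge\ell$, then $r\le1/e$ and $ry\le1$, so the last two factors in
\eqref{heat} are bounded below. Also $k_t(s)\approx s^{-1-\nu}$. Together
with \eqref{upper}, this shows that
\[
\int_\ell^\infty k_t(s)H_s(x,y)\,ds
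\approx y^\al e^{-y}\int_\ell^\infty\frac{e^{-ms}}{s^{1+\nu}}\,ds
\approx\Phi(y).
\]
Indeed, the last integral is comparable to $e^{-m\ell}\ell^{-1-\nu}$ if
$m>0$, and equals $\ell^{-\nu}/\nu$ if $m=0$.

If $s<\ell$, write $s=\ell-\tau$. Then $ry\ge e^\tau-e$ and
$\ell\le(1+s)(1+\tau)$, so \eqref{upper} yields
\[
\int_0^\ell k_t(s)H_s(x,y)\,ds
\lesssim y^\al e^{-y}\,\frac{e^{-m\ell}}{\ell^{1+\nu}}
\int_0^\infty e^{m\tau}(1+\tau)^{1+\nu}e^{-e^\tau/2}\,d\tau
\lesssim\Phi(y).\qedhere
\]
\end{proof}

\section{A weak type inequality for $\Ps$}\label{secmax}

Let $d\mu(y)=P_1(1,y)\,dy$. This finite measure is comparable to
$\Phi(y)\,dy$ by Proposition \ref{size}, so it suffices to prove Theorem
\ref{th3} for $\mu$. By Tonelli's theorem,
\begin{equation}\label{mu}
\int f\,d\mu=\int_0^\infty k(s)\,T_sf(1)\,ds,\qquad f\ge0 .
\end{equation}

\begin{lemma}\label{growth}
Let $c=(1+\nu)^2$. For all $f\ge0$ and $\tau>0$,
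\[
\int T_\tau f\,d\mu\le e^{c\tau}\int f\,d\mu
\qquad\text{and}\qquad
\int P_1f\,d\mu\le2^{2+\nu}\int f\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{mu} and the semigroup law, the two left-hand sides equal
\[
\int_0^\infty k(s)\,T_{s+\tau}f(1)\,ds
\qquad\text{and}\qquad
\int_0^\infty(k*k)(s)\,T_sf(1)\,ds .
\]
For the first, $(\ln k)'(s)=\frac1{4s^2}-\frac{1+\nu}s\ge-c$, and hence
$k(s)\le e^{c\tau}k(s+\tau)$. For the second, $s^{1+\nu}k(s)$ is
increasing, and hence
\[
(k*k)(s)=2\int_0^{s/2}k(\tau)\,k(s-\tau)\,d\tau\le2^{2+\nu}k(s).
\]
In both cases we conclude by \eqref{mu}.
\end{proof}

So $S_s=e^{-cs}T_s$ is a semigroup of positive contractions of $L^1(\mu)$,
with $S_s1\le1$. For $f\ge0$ set
\[
A_\tau f=\frac1\tau\int_0^\tau S_sf\,ds,\qquad A^*f=\sup_{\tau>0}A_\tau f .
\]
The next lemma is a case of the Hopf-Dunford-Schwartz theorem
\cite[Chapter VIII]{DS}. We include the argument of \cite{garsia}.

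\begin{lemma}\label{hopf}
If $0\le f\in L^1(\mu)$ and $\la>0$, then
$\la\,\mu\{A^*f>\la\}\le\int f\,d\mu$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $N\geq1$, and let $S=S_\delta$ and $g=A_\delta f$. Put
$G_0=0$,
\[
G_n=\sum_{i=0}^{n-1}S^ig-n\la=n\,(A_{n\delta}f-\la)\quad(n\ge1),
\qquad M=\max_{0\le n\le N}G_n .
\]
Then $0\le M\in L^1(\mu)$. Since $S$ is positive and $S1\le1$,
\[
G_{n+1}\le g-\la+SG_n\le g-\la+SM,\qquad 0\le n<N .
\]
Thus $M\le g-\la+SM$ on the set
$E=\{M>0\}=\{\max_{1\le n\le N}A_{n\delta}f>\la\}$. Integrating over $E$,
\[
\la\,\mu(E)\le\int g\,d\mu+\int SM\,d\mu-\int M\,d\mu\le\int f\,d\mu .
\]
Let $N\to\infty$, and then $\delta=2^{-i}\to0$. The sets increase at each
step. As $\tau A_\tau f$ is nondecreasing in $\tau$, the supremum defining
$A^*f$ may be taken over dyadic rationals, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume $f\ge0$. Let $t\le t_0$. For $s\le1$ we have
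$T_sf\le e^cS_sf$, and for $s\ge1$ we have
$k_t(s)\le e^{1/4}t_0^{2\nu}k(s)$. Therefore
\[
P_tf\lesssim\int_0^\infty k_t(s)\,S_sf\,ds+P_1f .
\]
Since $k_t(s)\le\int_s^\infty|k_t'(\tau)|\,d\tau$, the integral is at most
\[
\int_0^\infty|k_t'(\tau)|\,\tau A_\tau f\,d\tau
\le A^*f\int_0^\infty\tau|k_t'(\tau)|\,d\tau
=A^*f\int_0^\infty\tau|k'(\tau)|\,d\tau\lesssim A^*f .
\]
Hence $\Ps f\lesssim A^*f+P_1f$. The first term is of weak type $(1,1)$
for $\mu$ by Lemma \ref{hopf}, and the second is bounded in $L^1(\mu)$ by
Lemma \ref{growth}.
\end{proof}

\begin{remark}
The Laguerre structure entered this section only through
$d\mu\approx\Phi\,dy$. For any measurable semigroup of positive kernels
with $T_s1\le1$, and any point $x_0$, the same proof shows that $\Ps$ is
of weak type $(1,1)$ with respect to the measure $P_1(x_0,dy)$.
\end{remark}

\section{Proofs of the main theorems}\label{proofs}

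\subsection{Proof of Theorem \ref{th1}}
By Tonelli's theorem and Proposition \ref{size},
\begin{equation}\label{norm}
P_t|f|(x)\approx\int_0^\infty|f|\,\Phi\,dy,
\qquad\text{locally uniformly in }(t,x),
\end{equation}
for every measurable $f$. This gives both the absolute convergence and the
converse statement.

Suppose first that $f=L_n^\al$. Then $P_tf=\theta(t)f$, where
\[
\theta(t)=\int_0^\infty k_t(s)\,e^{-(n+m)s}\,ds
=\int_0^\infty k(s)\,e^{-(n+m)t^2s}\,ds\longrightarrow1
\quad\text{as }t\to0 .
\]
Direct differentiation gives
$(\partial_{tt}+\frac{1-2\nu}t\partial_t)\,k_t(s)=\partial_sk_t(s)$.
Integrating by parts, $\theta''+\frac{1-2\nu}t\theta'=(n+m)\theta$. So (i)
and (ii) hold for all polynomials.

Polynomials are dense in $L^2(y^\al e^{-y})$. This space embeds
continuously and densely in $L^1(\Phi)$, because $\Psi\le1$ and it
contains the bounded functions. Given $f\in L^1(\Phi)$, we can therefore
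choose polynomials $f_i\to f$ in $L^1(\Phi)$.

By \eqref{norm}, $P_tf_i(x)\to P_tf(x)$ locally uniformly in $(t,x)$. So
$u$ is continuous and solves \eqref{pde} in the sense of distributions.
The equation has smooth coefficients and principal part
$\partial_{tt}+x\,\partial_{xx}$, which is elliptic for $x>0$. Every
distributional solution of such an equation is $C^\infty$
\cite[Chapter 6]{folland}, and (i) follows.

For (ii), note that
\[
\limsup_{t\to0^+}|P_tf-f|\le\Ps(f-f_i)+|f-f_i| .
\]
By Theorem \ref{th3}, the right-hand side tends to $0$ in measure with
respect to $\Phi\,dx$ as $i\to\infty$. Hence the left-hand side vanishes
a.e. \qed

\subsection{Proof of Theorem \ref{th2}}
Suppose that $\Ps:L^p(w)\to L^p(v)$ is bounded. Using \eqref{norm} with
$t=t_0$ and $1\le x\le2$, we get
\[
\Big(\int_1^2v\Big)^{1/p}\int_0^\infty|f|\,\Phi
\lesssim\big\|\Ps|f|\big\|_{L^p(v)}\lesssim\|f\|_{L^p(w)} .
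\]
By duality, $w^{-1/p}\Phi\in L^{p'}$.

Conversely, let $w\in D_p(\Phi)$, so that $L^p(w)\subset L^1(\Phi)$ by
H\"older's inequality. By \eqref{Dp}, the function
$\sigma=(w/\Phi)^{-1/(p-1)}$ belongs to $L^1(\Phi)$. Define
\begin{equation}\label{v}
U=1+\Ps\sigma,\qquad v=\frac{\Phi}{U^{p-1}\,(1+\ln U)^2}.
\end{equation}
Theorem \ref{th3} shows that $U<\infty$ a.e., so $v$ is a weight. It also
shows that the sets $E_n=\{2^n\le U<2^{n+1}\}$, $n\ge0$, satisfy
$\int_{E_n}\Phi\le C_w2^{-n}$. Consequently
\begin{equation}\label{kolm}
\int_0^\infty U^\gamma\,\Phi\,dx<\infty\qquad\text{for all }\gamma<1 .
\end{equation}
If $q>p$, then
$(v/\Phi)^{-1/(q-1)}=[U^{p-1}(1+\ln U)^2]^{1/(q-1)}\lesssim U^\gamma$ for
some $\gamma<1$. Thus $v\in D_q(\Phi)$ for every $q>p$.

It remains to prove the boundedness. Let $0\le f\in L^p(w)$ and $\la>0$.
From $f\le f\chi_{\{f>\la\sigma\}}+\la\sigma$ we obtain
\[
\Ps f\le\Ps\big(f\chi_{\{f>\la\sigma\}}\big)+2^{n+1}\la\qquad\text{on }E_n .
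\]
So Theorem \ref{th3} gives
\[
\int_{E_n\cap\{\Ps f>2^{n+2}\la\}}\Phi
\lesssim\frac1{2^n\la}\int_{\{f>\la\sigma\}}f\,\Phi .
\]
Multiplying by $p\,2^{(n+2)p}\la^{p-1}$ and integrating in $\la$,
\[
\int_{E_n}(\Ps f)^p\,\Phi
\lesssim2^{n(p-1)}\int_0^\infty f\,(f/\sigma)^{p-1}\,\Phi
=2^{n(p-1)}\int_0^\infty f^p\,w .
\]
On $E_n$ we have $v\approx2^{-n(p-1)}(1+n)^{-2}\,\Phi$. Summing over $n$,
we conclude that $\|\Ps f\|_{L^p(v)}\lesssim\|f\|_{L^p(w)}$. \qed

\section{Transference to the other Laguerre operators}\label{transf}

We use the standard conjugations, as in \cite[\S7]{GHSV}. Take
$\widetilde L$, $j$ and $\beta$ from a row of Table \ref{table1}, and set
\[
x=y^j,\qquad a(x)=x^\beta e^{-x/2},\qquad Jg(y)=a(x)\,g(x).
\]
A direct computation gives $\widetilde L=j^2J\,\SL\,J^{-1}$, so the
Poisson integrals of $\widetilde L$ are $\widetilde P_t=JP_{jt}J^{-1}$.
Moreover, up to the constant factor $j$, which we ignore,
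$\widetilde\Phi(y)\,dy=a(x)^{-1}\Phi(x)\,dx$. Thus $J$ is an isometry of
$L^1(\Phi)$ onto $L^1(\widetilde\Phi)$, and Theorem \ref{th1} carries over
to $\widetilde L$.

To each weight $w$ associate the weight $\widetilde w$ given by
$\widetilde w(y)\,dy=a(x)^{-p}w(x)\,dx$. Then $J$ is an isometry of
$L^p(w)$ onto $L^p(\widetilde w)$. For $q\ge p$ and
$\eta=\frac{p-1}{q-1}$, we have
\begin{equation}\label{change}
\int_0^\infty(\widetilde w/\widetilde\Phi)^{-\frac1{q-1}}\,\widetilde\Phi\,dy
=\int_0^\infty a^{\eta-1}\,(w/\Phi)^{-\frac1{q-1}}\,\Phi\,dx .
\end{equation}
Taking $q=p$ shows that $\widetilde w\in D_p(\widetilde\Phi)$ if and only
if $w\in D_p(\Phi)$. So the equivalence in Theorem \ref{th2} carries over
too, with second weight $\widetilde v$, where $v$ is given by \eqref{v}
with $jt_0$ in place of $t_0$.

Finally, let $q>p$ and $\eta<\gamma<\vartheta<1$. By \eqref{change}
applied to $v$ and H\"older's inequality,
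\begin{align*}
\int(\widetilde v/\widetilde\Phi)^{-\frac1{q-1}}\,\widetilde\Phi\,dy
&\lesssim\int a^{\eta-1}\,U^\gamma\,\Phi\,dx\\
&\le\Big(\int U^{\gamma/\vartheta}\,\Phi\,dx\Big)^{\vartheta}
\Big(\int a^{-\frac{1-\eta}{1-\vartheta}}\,\Phi\,dx\Big)^{1-\vartheta}.
\end{align*}
The first factor is finite by \eqref{kolm}. The second is finite when
$\vartheta$ is close to $\eta$, because
$\Phi/a\le x^{\al-\beta}e^{-x/2}$ and $\al-\beta>-1$ in every row of the
table. Hence $\widetilde v\in D_q(\widetilde\Phi)$ for all $q>p$.

\end{document}
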